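\documentclass[reprint,amsmath,amssymb,aps,prl]{revtex4-2}
\usepackage{amsthm}
\usepackage{hyperref}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Rb}{\overline{\mathbb{R}}}
\newcommand{\Cp}{\mathbb{C}^+}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\diag}{\operatorname{diag}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{Large Deviations and Least Action for Generalized Dyson Brownian Motion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bousseyroux and Bouchaud described the addition of a freely infinitely divisible matrix as a motion of eigenvalues under many-body forces. We find the probability of every macroscopic history of the spectrum in this process, to leading exponential order. The result is a full large deviation principle at speed $N^2$. It holds for every Dyson index $\beta>0$, for any initial spectrum with a finite first moment, and for a Wigner part combined with bounded rank-one kicks of both signs. The many-body flow is the unique path of zero action. For Gaussian kicks the action is a local functional built from the R-transform, which generalizes Matytsin's action and remains meaningful when outliers are expelled. We also obtain a large deviation principle for the spectrum of $\mathbf A+\mathbf X\mathbf D\mathbf X^\top$.
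\end{abstract}

\maketitle

Free probability predicts the spectrum of $\mathbf A+\mathbf B$ when the two matrices are large and in generic relative position: their R-transforms add \cite{VDN}. If $\mathbf B$ is a Gaussian Wigner matrix, this prediction is realized by Dyson's motion of the eigenvalues \cite{Dyson},
\begin{equation}\label{dbm}
d\lambda_i=\frac{\sigma}{\sqrt{\theta N}}\,dW_i+\frac{\sigma^2}{N}\sum_{j\ne i}\frac{dt}{\lambda_i-\lambda_j},\qquad \theta:=\frac\beta2,
\end{equation}
with $\beta=1$ for real and $\beta=2$ for complex matrices. In this case the atypical histories of the spectrum are understood as well. Their probabilities are governed by an action found by Matytsin \cite{Matytsin} and established in \cite{CDG,GZ}; see also \cite{GHrect}.

Bousseyroux and Bouchaud \cite{BB} extended the dynamical picture to the process
\begin{equation}\label{matrix}
\mathbf M(t)=\mathbf A+\mathbf W(t)+\sum_{t_k\le t}\eta_k\,U_kU_k^* .
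\end{equation}
Here $\mathbf W$ is a matrix Brownian motion, the $U_k$ are independent isotropic vectors, and kicks of strength $\eta$ occur at rate $N\psi(d\eta)$. They argued that each eigenvalue moves with a velocity $F$ given by a series of $n$-body forces, weighted by the free cumulants. They also proposed to describe the fluctuations by independent Brownian noises, as in Eq.~\eqref{dbm}.

Here we go from the typical history to all histories. We prove that the spectrum of \eqref{matrix} follows a path $\rho=(\rho_t)$ with probability $\exp(-\theta N^2I(\rho)+o(N^2))$, and we identify $I$. The flow of \cite{BB} is the zero of $I$.

The closest earlier results are the following. For Hermitian L\'evy processes, a stochastic equation for the eigenvalues and a law of large numbers are given in \cite{PR}. Large deviation principles at speed $N^2$ are known for Eq.~\eqref{dbm}, for non-intersecting $\theta$-Bernoulli walks \cite{GH}, and for uniform Gelfand--Tsetlin patterns \cite{JP}. Each of these systems has a single type of elementary step. For the static sum $\mathbf A+\mathbf O\mathbf B\mathbf O^*$ with $\mathbf O$ Haar distributed, Ref.~\cite{BGH} gives an upper bound and a lower bound at special measures, and Ref.~\cite{NS} treats the unitary case under a strong concavity assumption. To our knowledge, no large deviation principle at this speed was available for the process \eqref{matrix} with a general $\psi$.

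We now define the dynamics for every $\beta>0$. Fix $\sigma\ge0$ and a time horizon $T$. Between kicks, $\lambda_1\le\dots\le\lambda_N$ follow Eq.~\eqref{dbm}. This equation has a unique ordered strong solution from any starting point, with a drift that is integrable in time \cite{CL}. At time $t_k$, the vector $\lambda$ is replaced by the ordered spectrum of
\begin{equation}\label{kick}
\diag(\lambda)+\eta_k\sqrt w\,\sqrt w^{\,\top},\qquad \sqrt w=(\sqrt{w_i})_{i\le N}.
\end{equation}
The weights are drawn afresh at each kick from independent Gamma$(\theta)$ variables $\gamma_i$, as in \cite{FR}. We treat two cases:
\[
w_i=\frac{\gamma_i}{\sum_j\gamma_j}\ \ \text{(spherical)},\qquad w_i=\frac{\gamma_i}{\theta N}\ \ \text{(Gaussian)}.
\]
For $\beta=1,2$, rotational invariance shows that this is the eigenvalue process of \eqref{matrix}. The $U_k$ are then uniform unit vectors, as in \cite{BB}, or Gaussian vectors with $\E|U_k|^2=1$.

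Let $\rho^N_t=N^{-1}\sum_i\delta_{\lambda_i(t)}$, and let $W_1$ be the Wasserstein distance. We make two assumptions.

(A1) The measure $\rho_0^N$ is deterministic and converges in $W_1$ to a law $\rho_{\rm in}$ with a finite first moment.

(A2) The times $0<t_1<t_2<\dots\le T$ and the strengths $0<|\eta_k|\le\eta_*$ are deterministic. The measures $\Pi_N:=N^{-1}\sum_k\delta_{(t_k,\eta_k)}$ converge weakly to $\Pi:=dt\,\psi(d\eta)$, where $\psi$ is finite and $\psi(\{0\})=0$.

For Poisson kicks with bounded strengths, (A2) holds almost surely, so the results apply conditionally on the times and strengths. This conditioning is natural at speed $N^2$, since the Poisson statistics can be biased at an exponential cost of order $N$ only.

Write $\g_\mu(z)=\int_\R\mu(dx)/(z-x)$ for $z\in\Cp$, and $\g_t=\g_{\rho_t}$. The free L\'evy law $\mu_t$ associated with $(\sigma,\psi)$ has R-transform $tK'$, where
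\begin{equation}\label{K}
K(\zeta)=\frac{\sigma^2}{2}\zeta^2-\int\log(1-\eta\zeta)\,\psi(d\eta).
\end{equation}

A kick acts on the spectrum only through the measure $\nu=\sum_iw_i\delta_{\lambda_i}$: it multiplies the characteristic polynomial by $1-\eta\g_\nu(z)$. Typically $\nu$ is close to the spectral density $\rho$. The price of another $\nu$ is a reversed relative entropy \cite{GR},
\begin{equation}\label{cost}
\cC(\nu|\rho)=\int\log\frac{d\rho}{d\nu}\,d\rho+\nu(\Rb)-1,
\end{equation}
with $\cC=\infty$ unless $\rho\ll\nu$. We let $\nu$ live on $\Rb=\R\cup\{\infty\}$, because part of the vector can be absorbed by a distant outlier.

A \emph{control} for a continuous path $\rho$ consists of a measurable function $u_t(x)$ and a measurable family $\nu_{t,\eta}$ of finite measures on $\Rb$. In the spherical case each $\nu_{t,\eta}$ must have total mass one. We require the \emph{cost}
\begin{equation}\label{action}
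\frac12\int_0^T\!\langle u_t^2,\rho_t\rangle\,dt+\int\cC(\nu_{t,\eta}|\rho_t)\,\Pi(dt,d\eta)
\end{equation}
to be finite. We also require, for all $z\in\Cp$ and in time-integrated form,
\begin{gather}\label{burgers}
\partial_t\g_t+\partial_zS_t=0,\\
S_t=\frac{\sigma^2}{2}\g_t^2+\sigma\g_{u_t\rho_t}-\int\log(1-\eta\g_{\nu_{t,\eta}})\,\psi(d\eta).\nonumber
\end{gather}
Let $I(\rho)$ be the infimum of the cost over all controls. Set $I(\rho)=\infty$ if there is no control, if $\rho$ is discontinuous, or if $\rho_0\ne\rho_{\rm in}$. We equip c\`adl\`ag paths of probability measures with the distance $d(\rho,\rho')=\sup_td_{\rm BL}(\rho_t,\rho'_t)$, where $d_{\rm BL}\le W_1$ is the bounded-Lipschitz metric.

\begin{theorem}\label{thm1}
Assume (A1) and (A2). For every $\beta>0$, in both the spherical and the Gaussian case, every open set $O$ and every closed set $C$ of paths satisfy
\begin{align*}
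\liminf_{N\to\infty}\frac{1}{\theta N^2}\log\PP(\rho^N\in O)&\ge-\inf_OI,\\
\limsup_{N\to\infty}\frac{1}{\theta N^2}\log\PP(\rho^N\in C)&\le-\inf_CI.
\end{align*}
The level sets of $I$ are compact, and the infimum defining $I$ is attained when it is finite. The only zero of $I$ is the path $\rho_t=\rho_{\rm in}\boxplus\mu_t$.
\end{theorem}

The zero-cost control is $u=0$, $\nu_{t,\eta}=\rho_t$. It turns Eq.~\eqref{burgers} into $\partial_t\g+K'(\g)\partial_z\g=0$, the generalized Burgers equation of \cite{BB}. Thus their flow is followed, to any fixed accuracy, outside an event of probability $e^{-cN^2}$.

Theorem \ref{thm1} also has a static consequence for the Marchenko--Pastur model \cite{MP}. Let $\mathbf X$ have $N$ rows and independent real Gaussian entries of variance $1/N$. Let $\mathbf D$ be diagonal, with bounded nonzero entries of either sign and $N^{-1}\sum_k\delta_{D_{kk}}\to\psi$. Assigning independent uniform times in $[0,1]$ to the columns of $\mathbf X$ gives (A2) almost surely. By the contraction principle, the spectral measure of $\mathbf A+\mathbf X\mathbf D\mathbf X^\top$ satisfies a large deviation principle at speed $N^2/2$, with rate $\mu\mapsto\inf\{I(\rho):\rho_1=\mu\}$. The case $\mathbf A=0$, $\mathbf D>0$ is accessible through spherical integrals \cite{GZ}; here $\mathbf A$ is restricted only by (A1).

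In the Gaussian case the minimization over controls can be done explicitly. Let $\h$ be the Hilbert transform of $\rho_t$, so that $\g_t(x+i0)=\h-i\pi\rho$, and put $\zeta=\h+i\pi\rho$. Define
\begin{equation}\label{L}
\cL(\zeta,j)=\sup_{p\in\R}\Big\{pj-\frac1\pi\im\int_0^pK(\zeta+q)\,dq\Big\},
\end{equation}
with boundary values from the upper half-plane when $\rho=0$.

\begin{theorem}\label{thm2}
In the Gaussian case, let $\rho$ be a continuous path starting at $\rho_{\rm in}$, with a density in $L^2([0,T]\times\R)$. If $\partial_t\rho+\partial_xj=0$ for some $j\in L^1([0,T]\times\R)$, then
\begin{equation}\label{local}
I(\rho)=\int_0^T\!\!\int_\R\cL(\h+i\pi\rho,\,j)\,dx\,dt .
\end{equation}
If there is no such $j$, then $I(\rho)=\infty$.
\end{theorem}

For $\psi=0$ we get $\cL=(j-\sigma^2\rho\h)^2/(2\sigma^2\rho)$, the known action of Eq.~\eqref{dbm}. For $\sigma=0$ and a single strength, $\cL$ is given by Eq.~\eqref{ell} below and contains the $\log\sin$ surface tension of interlacing particles \cite{ST,JP}. The general formula says three things about the picture of \cite{BB}.

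First, where $\rho>0$, the Lagrangian vanishes exactly when $j=\rho F$, with
\begin{equation}\label{F}
F=\frac{\im K(\h+i\pi\rho)}{\pi\rho}.
\end{equation}
When $\eta_*|\zeta|<1$, this expands as $\kappa_1+\kappa_2\h+\kappa_3(\h^2-\pi^2\rho^2/3)+\cdots$, where the $\kappa_n$ are the free cumulants of $\mu_1$. These are the many-body forces of \cite{BB}. Equation \eqref{F} itself needs no convergence condition.

Second, near this minimum $\cL\simeq(j-\rho F)^2/(2\rho\,\sigma_{\rm eff}^2)$, with
\begin{equation}\label{mob}
\sigma_{\rm eff}^2=\sigma^2+\int\frac{\eta^2\,\psi(d\eta)}{(1-\eta\h)^2+\pi^2\eta^2\rho^2}.
\end{equation}
The effective noise therefore depends on the spectrum. The constant $\sigma^2+\int\eta^2d\psi$ proposed in \cite{BB} is its value at $\zeta=0$. If the Poisson times are not conditioned upon, independent noises also miss a collective fluctuation. For $\beta=1$ and unit vectors, the trace of $\mathbf M(t)$ has variance $2\sigma^2t+Nt\int\eta^2d\psi$. Independent noises give a variance of order one, because the many-body forces sum to a constant.

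Third, the action covers the expulsion of eigenvalues, which appears in \cite{BB} as a divergence of the velocity. Take $\psi=\delta_\eta$ with $\eta>0$, and a point where $\rho=0$. Then $\cL$ is finite exactly for $0\le j\le1$, and
\[
\cL=\begin{cases}(1/\eta-\h)\,j,&\eta\h<1,\\ (\h-1/\eta)(1-j),&\eta\h>1.\end{cases}
\]
At the outlier threshold $\eta\h=1$ \cite{BBP}, the optimal current jumps from zero to one eigenvalue per kick. The velocity $j/\rho$ is infinite, but the current stays bounded.

The proofs are in the Supplementary Information. The upper bound uses the fact that there are only $O(N)$ kicks, so a test function can be chosen separately for each kick at negligible cost (SI-2). The lower bound is harder, because one must show that a biased process really follows a prescribed path. We first smooth the path by a free convolution (SI-3), an idea used with the Cauchy law in \cite{GZ}. We use the free $3/2$-stable law, which has a finite first moment. We then bias each weight according to the \emph{rank} of its eigenvalue. The biased kick is still a contraction, by Lidskii's theorem, and this replaces any uniqueness theory for the controlled equation (SI-4). Related comparison arguments for the diffusion \eqref{dbm} appear in \cite{GHrect,BDLL}.

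In summary, the many-body flow of \cite{BB} is the minimizer of an action that gives the exponential cost of every other history. Our results concern the empirical measure, and they do not give the microscopic motion of a single eigenvalue. Unbounded kicks and products of free matrices are not treated.

\clearpage
\onecolumngrid

\section{Supplementary Information}

\subsection{SI-1: The current of one kick}

We use the exponential representation of Herglotz functions, also called the Markov--Krein correspondence \cite{AD}. Fix $\eta\ne0$. The relation
\begin{equation}\label{MK}
1-\eta\g_\nu(z)=\exp(-\g_\xi(z))
\end{equation}
is a bijection between finite measures $\nu$ on $\R$ and integrable functions $\xi=\xi[\eta,\nu]$ with $0\le\operatorname{sgn}(\eta)\,\xi\le1$. Moreover,
\[
\int\xi\,dx=\eta\,\nu(\R),\qquad \pi\xi(x)=\arg\big(1-\eta\g_\nu(x+i0)\big)\quad\text{a.e.}
\]
For measures on $\Rb$ we ignore the mass at infinity, and we set $\xi[0,\nu]=0$.

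Suppose the kick \eqref{kick} sends $\lambda$ to $\lambda^+$, and let $\nu=\sum_iw_i\delta_{\lambda_i}$. Then $\prod_i(z-\lambda_i^+)/(z-\lambda_i)=1-\eta\g_\nu(z)$. Hence $\xi$ is $\operatorname{sgn}(\eta)$ times the indicator of the intervals between $\lambda_i$ and $\lambda_i^+$. These intervals do not overlap, by interlacing.

We also use the standard variational formula for relative entropy,
\begin{equation}\label{var}
\cC(\nu|\rho)=\sup_f\big\{\langle1-f,\nu\rangle+\langle\log f,\rho\rangle\big\},
\end{equation}
where $f$ ranges over the positive continuous functions on $\Rb$. It shows that $\cC$ is nonnegative and jointly lower semicontinuous. Taking $f=1/2$ gives
\begin{equation}\label{mass}
\nu(\Rb)\le2\,\cC(\nu|\rho)+2\log2 .
\end{equation}
In particular, all terms of Eq.~\eqref{burgers} are integrable when the cost is finite. Finally, $\int\log(d\rho/d\nu)\,d\rho$ does not increase when the same Markov kernel is applied to $\rho$ and $\nu$.

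\begin{lemma}\label{lem1}
(a) If $\eta_n\to\eta$ and $\nu_n\to\nu$ weakly on $\Rb$, then $\xi[\eta_n,\nu_n]\to\xi[\eta,\nu]$ weak-$*$ in $L^\infty(\R)$. If also $\nu_n(\R)\to\nu(\R)$, the measures $|\xi[\eta_n,\nu_n]|\,dx$ are tight.

(b) Fix $\eta\neq0$ and a probability measure $\rho$ on $\R$. Let $\nu$ be a random measure on $\Rb$ with $\E\nu(\Rb)<\infty$. There is a measure $\bar\nu$ with $\xi[\eta,\bar\nu]=\E\xi[\eta,\nu]$, $\bar\nu(\Rb)=\E\nu(\Rb)$ and $\cC(\bar\nu|\rho)\le\E\,\cC(\nu|\rho)$.
\end{lemma}

\begin{proof}
(a) The functions are bounded by one, and their Poisson integrals converge by \eqref{MK}. This identifies every weak-$*$ limit point. Tightness follows because each function has constant sign and the integrals converge.

(b) Define $\bar\nu$ on $\R$ from $\E\xi$ by \eqref{MK}, and put $\bar\nu(\{\infty\})=\E\nu(\{\infty\})$. The masses then agree. Denote convolution with the Poisson kernel at height $y>0$ by a superscript $y$. The imaginary part of \eqref{MK} reads
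\begin{equation}\label{dens}
\nu^y(x)=e^{-\operatorname{Re}\g_\xi(x+iy)}\,\frac{\sin\pi\xi^y(x)}{\pi\eta}.
\end{equation}
The logarithm of the right side is concave in $\xi$, so $\log\bar\nu^y\ge\E\log\nu^y$. Therefore
\[
\int\rho^y\log\frac{\rho^y}{\bar\nu^y}\le\E\int\rho^y\log\frac{\rho^y}{\nu^y}\le\E\int\log\frac{d\rho}{d\nu}\,d\rho .
\]
Let $y\to0$ and use lower semicontinuity.
\end{proof}

\subsection{SI-2: Compactness and the upper bound}

\begin{lemma}\label{lem2}
Let $E_N$ be events for the system of size $N$, defined along a sequence $N\to\infty$, with
\[
\liminf\frac{1}{\theta N^2}\log\PP(E_N)\ge-c>-\infty .
\]
Along a subsequence, one can choose an outcome in each $E_N$ so that $\rho^N$ converges for $d$. The limit is a continuous path that starts at $\rho_{\rm in}$ and has a control of cost at most $c$.
\end{lemma}

\begin{proof}
\emph{Step 1: exponential estimates.} Let $\nu_k=\sum_iw_i\delta_{\lambda_i(t_k-)}$ be the weight measure of kick $k$, and set
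\[
\cM_t[v]=\frac{1}{N\sqrt{\theta N}}\sum_i\int_0^tv(\tau,\lambda_i)\,dW_i .
\]
Let $\varphi$ be smooth, with $\varphi'$ integrable and $\varphi',\varphi''$ bounded. It\^o's formula gives
\begin{equation}\label{ito}
\langle\varphi,\rho_t^N-\rho_0^N\rangle=\frac{\sigma^2}{2}\int_0^t\!\!\iint\frac{\varphi'(x)-\varphi'(y)}{x-y}\,d\rho_\tau^Nd\rho_\tau^N\,d\tau+\sigma\cM_t[\varphi']+\frac1N\sum_{t_k\le t}\int\varphi'\,\xi[\eta_k,\nu_k]\,dx+O\Big(\frac{\|\varphi''\|_\infty}{N}\Big).
\end{equation}
We use a countable family of such $\varphi$. It contains the real and imaginary parts of $1/(z-x)$ for $z\in\Cp$ with rational coordinates. It also contains $\varphi_L(x)=\chi(x/L)$ for integers $L\ge1$, where $\chi$ is smooth, takes values in $[0,1]$, vanishes on $[-1,1]$ and equals one outside $[-2,2]$.

Let $v_1=0,v_2,\dots$ enumerate the rational span of the functions $1_{(a,b]}(\tau)\varphi'(x)$, where $a,b\in[0,T]$ are rational or equal to $T$. We discard a null set on which \eqref{ito} or the linearity of $\cM$ fails for these functions.

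Let $f_1=1$, $f_2=1/2$, $f_3,\dots$ be dense among the functions in \eqref{var}. Let $\cC_l$ be the right side of \eqref{var} restricted to $f_1,\dots,f_l$. Then $\cC_l$ is continuous and $0\le\cC_l\uparrow\cC$.

Since $\E e^{(1-f)\gamma}=f^{-\theta}$ for a number $f>0$, we have, conditionally on the past,
\[
\E\exp\big(\theta N[\langle1-f,\nu_k\rangle+\langle\log f,\rho^N_{t_k-}\rangle]\big)\le1 .
\]
This is an equality in the Gaussian case. In the spherical case it follows by Jensen's inequality, because $\sum_i\gamma_i$ has mean $\theta N$ and is independent of $w$. Summing over $f_1,\dots,f_l$ gives $\E\exp(\theta N\cC_l(\nu_k|\rho^N_{t_k-}))\le l$. Define
\[
Z_t[v,l]=\cM_t[v]-\frac12\int_0^t\langle v^2,\rho_\tau^N\rangle\,d\tau+\frac1N\sum_{t_k\le t}\cC_l(\nu_k|\rho_{t_k-}^N).
\]
Then $l^{-\#\{k:\,t_k\le t\}}\exp(\theta N^2Z_t)$ is a positive supermartingale. There are $O(N)$ kicks, so for fixed $l$,
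\[
\PP\Big(\max_{i\le l}\sup_tZ_t[v_i,l]>c+1/l\Big)\le l^{O(N)}e^{-\theta N^2(c+1/l)} .
\]
This is smaller than $\PP(E_N)$ for large $N$. We can therefore choose a subsequence, and outcomes in $E_N$, such that
\begin{equation}\label{Z}
\limsup_{N}\ \sup_tZ_t[v_i,l]\le c\qquad\text{for all }i,l.
\end{equation}
The rest of the argument is deterministic.

\emph{Step 2: compactness.} Taking $v=0$ and $l=2$ in \eqref{Z} shows that $N^{-1}\sum_k\nu_k(\R)$ is bounded. Hence so is $N^{-1}\sum_k\|\xi[\eta_k,\nu_k]\|_1$. Taking $l=1$ and $v=\pm r1_{(a,b]}\varphi'$, with $r>0$ rational, gives
\begin{equation}\label{incr}
\limsup_N\sup_{a\le t\le b}\big|\cM_t[\varphi']-\cM_a[\varphi']\big|\le\frac cr+\frac r2(b-a)\|\varphi'\|_\infty^2 .
\end{equation}
Apply \eqref{ito} to $\varphi_L$, using \eqref{incr} with $r=L$. This yields
\[
\limsup_N\sup_t\langle\varphi_L,\rho_t^N\rangle\le\langle\varphi_L,\rho_{\rm in}\rangle+O(1/L),
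\]
so the measures are uniformly tight.

Each kick contributes at most $\|\varphi'\|_1/N$ to \eqref{ito}. Together with (A2) and \eqref{incr}, this shows that $t\mapsto\langle\varphi,\rho_t^N\rangle$ is asymptotically equicontinuous. By the Arzel\`a--Ascoli theorem, a subsequence converges for $d$ to a continuous path $\rho$ starting at $\rho_{\rm in}$.

We may also assume that $\cM_T[v_i]$ converges to some $\cM^*[v_i]$ for every $i$. Sets of measures on $\Rb$ with bounded mass are relatively compact, and the masses of the $\nu_k$ are bounded on average. So we may assume that $N^{-1}\sum_k\delta_{(t_k,\eta_k,\nu_k)}$ converges weakly, to a measure $\Lambda=\Pi(dt,d\eta)\Lambda_{t,\eta}(d\nu)$. In the spherical case, $\Lambda$ is carried by measures $\nu$ of mass one.

\emph{Step 3: the limiting control.} In \eqref{Z} at time $T$, let $N\to\infty$ and then $l\to\infty$. We obtain
\[
\cM^*[v_i]-\frac12\int_0^T\langle v_i^2,\rho_t\rangle\,dt\le c':=c-\int\cC(\nu|\rho_t)\,d\Lambda\qquad\text{for all }i.
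\]
Rescaling $v_i$ shows that the linear form $\cM^*$ has norm at most $\sqrt{2c'}$ in $L^2(dt\,\rho_t)$. By the Riesz theorem, it is represented by a function $u$ with $\frac12\int\langle u_t^2,\rho_t\rangle dt\le c'$.

By Lemma \ref{lem1}(a), we can pass to the limit in \eqref{ito} with $\varphi=1/(z-x)$. This gives Eq.~\eqref{burgers}, with its last term averaged over $\Lambda_{t,\eta}$, first for rational $t,z$ and then for all $t,z$ by continuity. That term is linear in $\xi$. By Lemma \ref{lem1}(b), we can replace $\Lambda_{t,\eta}$ by a single measure $\bar\nu_{t,\eta}$ without changing the equation or raising the cost. The family $\bar\nu_{t,\eta}$ is measurable, since its Stieltjes transforms and masses are.
\end{proof}

The upper bound of Theorem \ref{thm1} follows by taking $E_N=\{\rho^N\in C\}$ along a sequence that achieves the limit superior.

\subsection{SI-3: Smoothing by a free stable law}

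\begin{lemma}\label{lem3}
Let $\rho$ be a continuous path with a control $(u,\nu)$, and let $\delta>0$. There is a continuous path $\tilde\rho$ with $\sup_tW_1(\tilde\rho_t,\rho_t)\le\delta$, having a control $(\tilde u,\tilde\nu)$ of no greater cost, with the following properties.

(i) The transforms $\tilde\g_t$ are uniformly bounded. The density $\tilde\rho_t(x)$ is positive, real analytic in $x$, and jointly continuous.

(ii) For $\Pi$-almost every $(t,\eta)$, the restriction of $\tilde\nu_{t,\eta}$ to $\R$ has a positive density.

(iii) For each $s\in(0,1)$, the quantile $Q_t(s)$ of $\tilde\rho_t$ is absolutely continuous in $t$, and
\begin{equation}\label{Qdot}
\partial_tQ_t(s)=\Big[\sigma^2\tilde\h_t+\sigma\tilde u_t+\frac1{\tilde\rho_t}\int\xi[\eta,\tilde\nu_{t,\eta}]\,\psi(d\eta)\Big](Q_t(s)).
\end{equation}
\end{lemma}

\begin{proof}
\emph{The smoothed path.} Let $\mathsf s_\epsilon$ be the symmetric free $3/2$-stable law, with R-transform $R(g)=-i\epsilon(ig)^{1/2}$ on the lower half-plane. It has a finite first moment, proportional to $\epsilon^{2/3}$ \cite{BP}. Set $\tilde\rho_t=\rho_t\boxplus\mathsf s_\epsilon$. That such convolutions can produce positive analytic densities is known \cite{BBG}; we derive the estimates we need.

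The law $\tilde\rho_t$ is the limiting spectrum of a sum of two randomly rotated quantile matrices \cite{PV}. Lidskii's inequality and the lower semicontinuity of $W_1$ then give $W_1(\tilde\rho_t,\rho_t)\le\int|x|\,d\mathsf s_\epsilon$. This is at most $\delta$ for small $\epsilon$.

By subordination \cite{Biane}, $\tilde\g_t=\g_t\circ\omega_t$ for an analytic map $\omega_t:\Cp\to\Cp$ that satisfies
\begin{equation}\label{sub}
\omega_t(z)=z+i\epsilon\big(i\g_t(\omega_t(z))\big)^{1/2}.
\end{equation}
Since $i\g_t$ has positive real part, $\im\omega_t\ge\epsilon|\tilde\g_t|^{1/2}/\sqrt2$. Also $|\tilde\g_t|\le1/\im\omega_t$. Hence $|\tilde\g_t|^{3/2}\le\sqrt2/\epsilon$, and $\omega_t(z)-z$ is uniformly bounded.

The family $(\rho_t)$ is tight, so $|\g_t(\omega)|\ge c\im\omega$ for $\omega$ in a bounded set, with $c>0$ independent of $t$. For $z$ in a bounded set we conclude that $\im\omega_t(z)\ge c\epsilon^2/2$. Thus $\omega_t(z)$ stays in a compact subset of $\Cp$, and by passing to the limit \eqref{sub} has a solution for real $z$ too.

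As a function of $\omega$, the right side of \eqref{sub} maps $\Cp$ into a proper sector. By the Schwarz--Pick lemma its fixed point is unique, and the derivative there has modulus less than one. Uniqueness and compactness show that $\omega_t(z)$ is jointly continuous on $[0,T]\times(\Cp\cup\R)$. By the implicit function theorem it is analytic in $z$ across $\R$. It is absolutely continuous in $t$, because $\g_t$ is, locally uniformly in $\Cp$. This proves (i).

\emph{The smoothed control.} Differentiate the identity $\omega_t+R(\g_t(\omega_t))=z$ in $z$ and in $t$:
\[
\omega_t'\,(1+R'\g_t')=1,\qquad\partial_t\omega_t=-\omega_t'\,R'\,(\partial_t\g_t)(\omega_t).
\]
It follows that
\[
\partial_t\tilde\g_t=\omega_t'\,(\partial_t\g_t)(\omega_t)=-\partial_z(S_t\circ\omega_t).
\]
For real $y$, the function $1/(\omega_t(z)-y)$ maps $\Cp$ to the lower half-plane and behaves like $1/z$ at infinity. It is therefore the Stieltjes transform of a probability measure $\mathsf P_t(y,\cdot)$, which has a positive continuous density. We have $\g_\mu\circ\omega_t=\g_{\mu\mathsf P_t}$ for every finite signed measure $\mu$.

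Define $\tilde u_t\tilde\rho_t=(u_t\rho_t)\mathsf P_t$ and $\tilde\nu_{t,\eta}=\nu_{t,\eta}\mathsf P_t$, leaving the mass at infinity in place. Then $S_t\circ\omega_t$ is the function $\tilde S_t$ of this control, so Eq.~\eqref{burgers} holds. The first term of the cost does not increase, by Jensen's inequality. The second does not increase, because $\tilde\rho_t=\rho_t\mathsf P_t$. Property (ii) holds since $\nu_{t,\eta}(\R)>0$ whenever $\cC(\nu_{t,\eta}|\rho_t)$ is finite.

\emph{The quantiles.} On the real axis, the equation gives $\partial_t\tilde\rho+\partial_x\tilde j=0$, with
\[
\tilde j_t=-\frac1\pi\im S_t(\omega_t(x))=\sigma^2\tilde\rho_t\tilde\h_t+\sigma\tilde\rho_t\tilde u_t+\int\xi[\eta,\tilde\nu_{t,\eta}]\,\psi(d\eta).
\]
This current is integrable in $(t,x)$, by \eqref{mass}. It is continuous in $x$ and locally bounded by an integrable function of $t$. Hence the distribution function $\cN_t$ of $\tilde\rho_t$ satisfies $\partial_t\cN_t=-\tilde j_t$. Differentiating $\cN_t(Q_t(s))=s$ gives (iii).
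\end{proof}

\subsection{SI-4: The lower bound}

Let $\rho^\circ$ be a path starting at $\rho_{\rm in}$, with a control of cost $c$, and let $\delta>0$. We prove that
\begin{equation}\label{lower}
\liminf_N\frac{1}{\theta N^2}\log\PP\big(d(\rho^N,\rho^\circ)<8\delta\big)\ge-c-\delta .
\end{equation}
This implies the lower bound of Theorem \ref{thm1}. Apply Lemma \ref{lem3} to $\rho^\circ$. In this section $\rho,u,\nu,\h,Q,\cN$ denote the \emph{smoothed} objects, and $\xi_{t,\eta}=\xi[\eta,\nu_{t,\eta}]$.

\medskip
\emph{Step 1: the control as a function of the rank.} For $s\in(0,1)$, put
\[
b(t,s)=u_t(Q_t(s)),\qquad a(t,\eta,s)=\frac{d\nu_{t,\eta}}{d\rho_t}(Q_t(s)),\qquad m(t,\eta)=\nu_{t,\eta}(\{\infty\}).
\]
The cost is
\begin{equation}\label{rankcost}
\frac12\iint b^2\,ds\,dt+\int\Big[\int_0^1(a-1-\log a)\,ds+m\Big]d\Pi\ \le c .
\end{equation}
Thus $b\in L^2$ and $a,\log a,m\in L^1$. Approximate them in these norms, using continuous functions $b'$, $a'>0$ and $m'\ge0$ on the closed parameter boxes. Let
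\[
\nu'_{t,\eta}=(Q_t)_*(a'\,ds)+m'\delta_\infty ,
\]
divided by its total mass in the spherical case. Put $\xi'_{t,\eta}=\xi[\eta,\nu'_{t,\eta}]$.

As the approximation improves, $\nu'_{t,\eta}\to\nu_{t,\eta}$ in total variation, in $\Pi$-measure. By the weak $(1,1)$ inequality for the Cauchy transform, the boundary values $\g_{\nu'}(x+i0)$ converge in measure. Their limit is not real, by Lemma \ref{lem3}(ii), so $\xi'\to\xi$ locally in measure. The norms $\iint|\xi'|\,dx\,d\Pi=\int|\eta|\nu'(\R)\,d\Pi$ converge too. Scheff\'e's lemma gives $\xi'\to\xi$ in $L^1(\Pi\otimes dx)$.

We fix an approximation for which the expression \eqref{rankcost}, evaluated at $(b',a',m')$, is at most $c+\delta$, and
\begin{equation}\label{approx}
\sigma\|b'-b\|_{L^1}+\|\xi'-\xi\|_{L^1(\Pi\otimes dx)}\le\delta .
\end{equation}

\medskip
\emph{Step 2: the biased law.} Let $s_i=(i-\frac12)/N$. Let $i_k=N$ if $\eta_k>0$, and $i_k=1$ if $\eta_k<0$. Define $\PP'$ by three changes to the noise.
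\begin{itemize}
\item Give $W_i$ the drift $\sqrt{\theta N}\,b'(t,s_i)$.
\item At kick $k$, multiply $\gamma_i$ by $a'(t_k,\eta_k,s_i)$ for each $i\ne i_k$.
\item At kick $k$, add $\theta Nm'(t_k,\eta_k)$ to $\gamma_{i_k}$.
\end{itemize}
The relative entropies of these changes are $\frac12\theta N\int b'^2dt$, $\theta(a'-1-\log a')$ and $\theta Nm'+O(\log N)$, respectively. By (A2), the total relative entropy $H_N$ of $\PP'$ with respect to $\PP$ is at most $\theta N^2(c+\delta+o(1))$. For every event $E$, the entropy inequality gives
\begin{equation}\label{entropy}
\log\PP(E)\ge-\frac{H_N+\log2}{\PP'(E)} .
\end{equation}
It therefore suffices to show that $\PP'(d(\rho^N,\rho^\circ)<8\delta)\to1$.

\medskip
\emph{Step 3: comparison with the quantiles.} Fix a convex function $\Phi\in C^2$, with $\Phi''$ bounded, $0\le\Phi'\le1$ and $x_+-\delta\le\Phi(x)\le x_+$. Set
\[
\cE(t)=\int_0^{1-1/N}\Phi\big(\lambda_{\lceil Ns\rceil}(t)-Q_t(s)\big)\,ds=\int_0^1\frac1N\sum_{i<N}\Phi(\lambda_i-q_i)\,dr,\qquad q_i=Q_t\Big(\frac{i-r}{N}\Big).
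\]
The top particle is left out on purpose. We have $\cE(0)\le W_1(\rho_0^N,\rho_0)\le\delta+o(1)$.

\emph{Between kicks.} Put $f_i=\Phi'(\lambda_i-q_i)\in[0,1]$. The force exerted by particle $N$ on the others is negative, so it can be dropped in an upper bound. For $i<j<N$, the monotonicity of $\Phi'$ gives
\[
(f_j-f_i)\Big(\frac1{\lambda_j-\lambda_i}-\frac1{q_j-q_i}\Big)\le0 .
\]
Indeed, if $f_j>f_i$ then $\lambda_j-\lambda_i>q_j-q_i$, and if $f_j<f_i$ the reverse inequality holds. Summing over pairs,
\[
\sum_{i<N}f_i\,\frac1N\sum_{j\ne i}\frac1{\lambda_i-\lambda_j}\le\sum_{i<N}f_i\,\h_t^N\Big(\frac{i-r}N\Big),\qquad \h_t^N\Big(\frac{i-r}N\Big):=\frac1N\sum_{j<N,\,j\ne i}\frac1{q_i-q_j}.
\]
For fixed $s$, the quantity $\h_t^N(s)$ is a Riemann sum, symmetric near $s$, for the principal value of $\int_0^1ds'/(Q_t(s)-Q_t(s'))$. Since $Q_t$ is smooth with positive derivative, it converges to $\h_t(Q_t(s))$. Moreover, $|q_i-q_j|\ge|i-j|/(N\|\rho\|_\infty)$, and
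\[
\sum_i\Big(\sum_{j\ne i}\frac1{q_i-q_j}\Big)^2=\sum_{i\ne j}\frac1{(q_i-q_j)^2}.
\]
Hence $\int(\h_t^N)^2ds\le\pi^2\|\rho\|_\infty^2/3$. The convergence of $\h_t^N$ therefore holds in $L^1(dt\,ds)$.

\emph{At a kick.} Let $\hat\lambda$ and $\hat q$ be the ordered spectra of the $(N-1)\times(N-1)$ matrices
\[
\diag(\lambda_i)_{i<N}+\eta_kyy^\top,\qquad\diag(q_i)_{i<N}+\eta_kyy^\top,\qquad y=(\sqrt{w_i})_{i<N}.
\]
The first is a principal minor of \eqref{kick}, so Cauchy interlacing gives $\lambda_i^+\le\hat\lambda_i$ for $i<N$.

Lidskii's theorem \cite{Bhatia} says that the difference of the ordered spectra of two symmetric matrices is majorized by the spectrum of their difference. Our two matrices differ by $\diag(\lambda_i-q_i)$, so
\[
\sum_{i<N}\Phi(\hat\lambda_i-\hat q_i)\le\sum_{i<N}\Phi(\lambda_i-q_i).
\]
Since $\Phi$ is nondecreasing, the jump of $\cE$ at $t_k$ is at most $N^{-1}\int_0^1Y_k^r\,dr$, where
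\[
Y_k^r=\sum_{i<N}\big[\Phi(\hat\lambda_i-q_i)-\Phi(\hat\lambda_i-\hat q_i)\big]=\sum_{i<N}\int_{q_i}^{\hat q_i}\Phi'(\hat\lambda_i-x)\,dx .
\]

Now apply It\^o's formula under $\PP'$, using \eqref{Qdot} and the change of variables $x=Q_\tau(s)$. We obtain
\begin{equation}\label{compare}
\cE(t)\le\delta+\sigma\|b'-b\|_{L^1}+\frac1N\sum_{t_k\le t}\int_0^1Y_k^r\,dr-\int_{\tau\le t}\int f_\tau^N\,\xi_{\tau,\eta}\,dx\,d\Pi+\mathcal R_t+o(1).
\end{equation}
Here
\[
f^N_\tau(x)=\Phi'\big(\lambda_{\lceil N\cN_\tau(x)\rceil}(\tau)-x\big)\,1_{\{\cN_\tau(x)<1-1/N\}} .
\]
The term $\mathcal R$ is a martingale with bracket $O(N^{-2})$. The $o(1)$ is deterministic and includes the second-order It\^o term, which is $O(1/N)$.

The construction is symmetric under $x\mapsto-x$, which reverses the ranks and the signs of the $\eta_k$. So the mirror image of \eqref{compare} holds for $\int_{1/N}^1\Phi(Q_t(s)-\lambda_{\lceil Ns\rceil}(t))\,ds$.

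\medskip
\emph{Step 4: passage to the limit.} By Doob's inequality, Chernoff bounds and a union bound, there are $\epsilon_N\to0$ and events $G_N$ with $\PP'(G_N)\to1$ on which the following hold. Both inequalities of Step 3 are valid, with martingales bounded by $\epsilon_N$. For all $k$ and $l$, the variables of kick $k$ satisfy
\begin{equation}\label{lln}
\Big|\sum_{i\le l,\,i\ne i_k}\frac{\gamma_i}{\theta N}-\int_0^{l/N}a'(t_k,\eta_k,s)\,ds\Big|+\Big|\frac{\gamma_{i_k}}{\theta N}-m'(t_k,\eta_k)\Big|\le\epsilon_N .
\end{equation}
On $G_N$, the quantities $|Y_k^r|\le\eta_*\sum_iw_i$ are uniformly bounded.

Suppose that $\PP'(d(\rho^N,\rho^\circ)\ge8\delta)$ stays bounded away from zero along a subsequence. By \eqref{entropy}, the intersection of this event with $G_N$ has $\PP$-probability at least $e^{-O(N^2)}$. Lemma \ref{lem2} then provides outcomes in these intersections along which $\rho^N$ converges to a continuous path $\rho^*$, with $d(\rho^*,\rho^\circ)\ge8\delta$. Let $Q^*_t$ be the quantile function of $\rho_t^*$, and put
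\[
f_\tau^*(x)=\Phi'\big(Q_\tau^*(\cN_\tau(x))-x\big).
\]
Since $\cN_\tau$ is strictly increasing, $\cN_\tau(x)$ is a continuity point of $Q^*_\tau$ for all but countably many $x$. Hence $f_\tau^N\to f_\tau^*$ almost everywhere. By dominated convergence, the integral involving $\xi$ in \eqref{compare} converges to the same integral with $f^*$.

Next, take any $k=k(N)$ and $r=r(N)$ with $(t_k,\eta_k)\to(\tau,\eta)$ and $\eta\ne0$. We claim that
\begin{equation}\label{Y}
\limsup_NY_k^r\le\int f_\tau^*\,\xi'_{\tau,\eta}\,dx .
\end{equation}
Write
\[
Y_k^r=\int\Phi'(\hat\lambda_{i(x)}-x)\,\hat\xi(x)\,dx,\qquad\hat\xi=\xi[\eta_k,\hat\nu],\qquad\hat\nu=\sum_{i<N}w_i\delta_{q_i}.
\]
Here $i(x)$ is the index of the last $q_i$ below $x$ if $\eta>0$, and of the first $q_i$ above $x$ if $\eta<0$. For fixed $x$ we have $i(x)/N\to\cN_\tau(x)$. By interlacing, $\lambda_{i-1}\le\hat\lambda_i\le\lambda_{i+1}$. Therefore $\Phi'(\hat\lambda_{i(x)}-x)\to f_\tau^*(x)$ almost everywhere. There are two cases.
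\begin{itemize}
\item If $\eta>0$, the exceptional weight belongs to the omitted particle $N$. By \eqref{lln}, $\hat\nu$ converges to the restriction of $\nu'_{\tau,\eta}$ to $\R$, with no loss of mass. By Lemma \ref{lem1}(a), $\hat\xi\to\xi'_{\tau,\eta}$ weak-$*$ and the sequence is tight. So $Y_k^r$ converges to the right side of \eqref{Y}.
\item If $\eta<0$, the exceptional weight sits at $q_1$, which tends to $-\infty$ because $\rho_t$ has full support. Then $\hat\nu\to\nu'_{\tau,\eta}$ on $\Rb$, and $\hat\xi\to\xi'_{\tau,\eta}$ weak-$*$. The integrand is nonpositive. Restrict the integral to $[-L,L]$, let $N\to\infty$, and then let $L\to\infty$. This gives \eqref{Y}.
\end{itemize}

By (A2), the Skorokhod representation and Fatou's lemma, \eqref{Y} implies
\[
\limsup_N\frac1N\sum_{t_k\le t}\int_0^1Y_k^r\,dr\le\int_{\tau\le t}\int f_\tau^*\,\xi'_{\tau,\eta}\,dx\,d\Pi .
\]
Insert this in \eqref{compare}, and use $0\le f^*\le1$ and \eqref{approx}. Fatou's lemma then gives
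\[
\int_0^1\Phi(Q_t^*-Q_t)\,ds\le2\delta,\qquad\text{hence}\qquad\int_0^1(Q_t^*-Q_t)_+\,ds\le3\delta .
\]
The mirror inequality bounds the negative part in the same way. Thus $W_1(\rho_t^*,\rho_t)\le6\delta$ for every $t$, and $d(\rho^*,\rho^\circ)\le7\delta$. This contradiction proves \eqref{lower}.

\subsection{SI-5: End of the proof of Theorem \ref{thm1}}

Let $(\rho^{(l)})$ be paths with $I(\rho^{(l)})\le c$. By the lower bound, we can choose $N_l\uparrow\infty$ such that
\[
\PP\big(d(\rho^{N_l},\rho^{(l)})<1/l\big)\ge\exp\big(-\theta N_l^2(c+1/l)\big).
\]
Lemma \ref{lem2} shows that a subsequence of $(\rho^{(l)})$ converges to a path with a control of cost at most $c$. Hence the level sets of $I$ are compact. Taking a constant sequence shows that the infimum defining $I$ is attained.

Lemma \ref{lem2}, applied to the sure event, shows that $I$ has a zero. At any zero, an optimal control has $u=0$ and $\nu_{t,\eta}=\rho_t$, so $\partial_t\g_t+K'(\g_t)\partial_z\g_t=0$. For large $\im z$, the characteristics $\dot z=K'(\g_t(z))$ stay in $\Cp$, and $\g_t$ is constant along them. Therefore
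\[
\g_t\big(z+tK'(\g_0(z))\big)=\g_0(z).
\]
This says that the R-transform of $\rho_t$ is that of $\rho_{\rm in}$ plus $tK'$, that is, $\rho_t=\rho_{\rm in}\boxplus\mu_t$. \hfill$\square$

\subsection{SI-6: Proof of Theorem \ref{thm2}}

In the Gaussian case, mass at infinity only adds to the cost, so we take it to be zero. By \eqref{MK}, a control is then described by $u$ and the functions $\xi_{t,\eta}$.

For $\rho_t\in L^2$, the function $\g_t^2$ lies in the Hardy space $H^1$, so $\g_t^2/2=\g_{\rho_t\h_t}$. Equation \eqref{burgers} is therefore equivalent to $\partial_t\rho+\partial_xj=0$, with
\begin{equation}\label{current}
j=\sigma^2\rho\h+\sigma\rho u+\int\xi_{t,\eta}\,\psi(d\eta).
\end{equation}
This current is in $L^1$ when the cost is finite, and an integrable current is determined by the path. This proves the last sentence of the theorem.

\medskip
\emph{The cost is local.} Put $\xi^\star_\eta(\zeta)=-\pi^{-1}\arg(1-\eta\zeta)$. Then $\xi^\star:=\xi_\eta^\star(\h+i\pi\rho)$ equals $\xi[\eta,\rho]$. Let $H$ denote the Hilbert transform. Letting $y\to0$ in \eqref{dens}, for both $\nu$ and $\rho$, gives
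\[
\log\frac{\rho}{\nu_{\rm ac}}=\log\frac{\sin\pi\xi^\star}{\sin\pi\xi}+H(\xi-\xi^\star)\qquad\text{a.e. on }\{\rho>0\}.
\]
The operator $H$ is antisymmetric on $L^2$, and $\nu(\R)-1=\eta^{-1}\int(\xi-\xi^\star)$. Hence $\cC(\nu|\rho)=\int\ell_\eta(\xi)\,dx$, where
\begin{equation}\label{ell}
\ell_\eta(\xi)=\rho\log\frac{\sin\pi\xi^\star}{\sin\pi\xi}+\Big(\frac1\eta-\h\Big)(\xi-\xi^\star),\qquad0\le\operatorname{sgn}(\eta)\,\xi\le1 .
\end{equation}
The first term is read as zero where $\rho=0$.

The function $\ell_\eta$ is convex, with minimum $0$ at $\xi^\star$. If $\rho>0$, the equation $\ell_\eta'(\xi)=p$ reads $\pi\rho\cot\pi\xi=1/\eta-\h-p$, and its solution is $\xi=\xi^\star_\eta(\zeta+p)$. Therefore
\begin{equation}\label{young}
\ell_\eta(\xi)\ge p\,\xi-\int_0^p\xi_\eta^\star(\zeta+q)\,dq\qquad(p\in\R),
\end{equation}
with equality when $\xi$ lies between the one-sided limits of $\xi_\eta^\star(\zeta+\cdot)$ at $p$. The same holds when $\rho=0$, since $\ell_\eta$ is then affine. Similarly,
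\[
\tfrac12\rho u^2\ge p\,(\sigma^2\rho\h+\sigma\rho u)-\int_0^p\sigma^2\rho\,(\h+q)\,dq ,
\]
with equality when $u=\sigma p$. Finally, the nondecreasing function
\[
J(p):=\sigma^2\rho\,(\h+p)+\int\xi^\star_\eta(\zeta+p)\,\psi(d\eta)
\]
equals $\pi^{-1}\im K(\zeta+p)$. Integrate \eqref{young} against $\psi$, add the inequality for $u$, and use \eqref{current}. This gives
\begin{equation}\label{pointwise}
\tfrac12\rho u^2+\int\ell_\eta(\xi_{t,\eta})\,\psi(d\eta)\ge\cL(\zeta,j).
\end{equation}
Thus $I(\rho)\ge\iint\cL$.

\medskip
\emph{An optimal control.} Suppose that $\iint\cL<\infty$. At almost every $(t,x)$ we then have $J(-\infty)\le j\le J(+\infty)$. Let $p=\inf\{q:J(q+)\ge j\}$, a measurable function with values in $[-\infty,\infty]$.

If $p$ is finite, take $u=\sigma p$. Take $\xi_{t,\eta}$ to be a convex combination of the two one-sided limits of $\xi^\star_\eta(\zeta+\cdot)$ at $p$. The coefficient is the same for all $\eta$ and is chosen so that \eqref{current} holds. Then \eqref{pointwise} is an equality.

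If $p=\pm\infty$, then $\sigma\rho=0$ and $j=J(p)$. Take $u=0$ and $\xi_{t,\eta}=\lim_{q\to p}\xi_\eta^\star(\zeta+q)$. For $q$ of the sign of $p$,
\[
\int\ell_\eta\big(\xi^\star_\eta(\zeta+q)\big)\,d\psi=qJ(q)-\int_0^qJ\le\cL(\zeta,j).
\]
By Fatou's lemma, \eqref{pointwise} is again an equality.

It remains to check that $\xi_{t,\eta}$ is integrable in $x$. For $q$ between $0$ and $1/(2\eta)$, we have $\xi_\eta^\star(\zeta+q)=\xi^\star_{\eta/(1-\eta q)}(\zeta)$, whose integral over $x$ is $\eta/(1-\eta q)$. So \eqref{young} with $p=1/(2\eta)$ gives
\[
\frac1{2\eta}\int\xi_{t,\eta}\,dx\le\int\ell_\eta(\xi_{t,\eta})\,dx+\log2 .
\]
The right side is finite for almost every $(t,\eta)$. Equation \eqref{MK} then defines measures $\nu_{t,\eta}$, and $(u,\nu)$ is a control of cost $\iint\cL$. This proves \eqref{local}. \hfill$\square$

Equations \eqref{F} and \eqref{mob} follow from $J(0)=\rho F$ and $J'(0)=\pi^{-1}\im K'(\zeta)=\rho\,\sigma_{\rm eff}^2$.

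\end{document}
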